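# Singular domination is equivalent to robust domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crovisier, da Luz, Yang and Zhang proved that singular domination of the linear Poincaré flow persists under $C^1$ perturbations. We prove the converse for every compact invariant set of every $C^1$ vector field. Once its isolated hyperbolic singularities are discarded, either the set is singular dominated, or an arbitrarily small perturbation has a nearby orbit with no dominated splitting of the given index. The singularities may be degenerate and infinite in number. We also characterize the multi-singular hyperbolicity of Bonatti and da Luz with no additional assumption, and determine exactly when the two existing definitions differ.

## 1. Introduction

A dominated splitting over a compact set survives small perturbations. For a vector field, the relevant splitting lives on the normal bundle, where Liao's linear Poincaré flow acts. This bundle is not defined at the singularities, so compactness is lost, and robustness may be lost with it.

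Crovisier, da Luz, Yang and Zhang [CLYZ] introduced a stronger property, singular domination, and proved that it is robust. They used it to reformulate the multi-singular hyperbolicity of Bonatti and da Luz [BdL]. Their converse to the robustness theorem and their comparison of the two definitions both need assumptions on the singularities. This paper gives exact statements without those assumptions.

Let $M$ be a closed Riemannian manifold of dimension $d\ge3$. Fix an index $1\le i\le d-2$ and put $k=d-1-i$. A $C^1$ vector field $X$ generates a flow $\varphi_t$. Over the regular points, $D\varphi_t$ induces the linear Poincaré flow $\Psi_t$ on $\mathcal N=TM/\mathbb RX$. An invariant set of regular points is *dominated* if it carries an invariant splitting $\mathcal N_1\oplus\mathcal N_2$, with $\dim\mathcal N_1=i$, and there are $\eta_0,T_0>0$ such that
$$\|\Psi_t|_{\mathcal N_1(x)}\|\,\|\Psi_{-t}|_{\mathcal N_2(\varphi_tx)}\|<e^{-\eta_0t}\quad\text{for all }x\text{ in the set and }t>T_0 .$$
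The *exponents* $\lambda_1\le\dots\le\lambda_d$ of a singularity $\sigma$ are the real parts of the eigenvalues of $A=DX(\sigma)$.

**a– Singular domination.** Following [CLYZ, Definition 1.1], a compact invariant set $\Lambda$ is *singular dominated* if its regular part is dominated and each of its singularities satisfies one of these conditions:

- **(ss)** $\lambda_i<\min(0,\lambda_{i+1})$, and the $i$-dimensional strong stable manifold $W^{ss}(\sigma)$ meets $\Lambda$ only at $\sigma$;
- **(uu)** $\lambda_{i+2}>\max(0,\lambda_{i+1})$, and the $k$-dimensional strong unstable manifold $W^{uu}(\sigma)$ meets $\Lambda$ only at $\sigma$.

Let $\Lambda^\circ$ be the compact set obtained by removing from $\Lambda$ the hyperbolic singularities that are isolated in $\Lambda$. These points must be removed: no regular orbit of a nearby field stays close to one of them, whatever its exponents.

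**Theorem A.** *For any $C^1$ vector field $X$ and any compact invariant set $\Lambda$, the following are equivalent.*

1. *$\Lambda^\circ$ is singular dominated.*
2. *There are neighborhoods $\mathcal U$ of $X$ and $U$ of $\Lambda$ such that, for $Y\in\mathcal U$, the union of the regular orbits of $Y$ contained in $U$ is dominated, with constants independent of $Y$.*
3. *There are neighborhoods $\mathcal U$ of $X$ and $U$ of $\Lambda$ such that, for $Y\in\mathcal U$, each regular orbit of $Y$ contained in $U$ is dominated, with constants that may depend on $Y$ and on the orbit.*

The implication $1\Rightarrow2$ is essentially Theorem A of [CLYZ]. The new implication is $3\Rightarrow1$.

The closest earlier result is [CLYZ, Proposition 3.7]. It proves $2\Rightarrow1$ when every singularity is hyperbolic and $\Lambda$ contains regular points of both its stable and its unstable manifold. Theorem A removes these two assumptions and also the uniformity of the constants. Related statements, all for hyperbolic singularities, appear in [LGW], [SGW], [dL] and [BdL, Theorem 2].

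The linear obstruction behind the proof is due to Li, Gan and Wen [LGW]: near a singularity, the direction of the flow cannot skip the $(i+1)$-th eigendirection. We realize such a skip on a complete orbit near $\Lambda$, even when $\Lambda$ returns to a degenerate singularity along its center directions. We then turn the skip into an exact failure of domination.

**b– Multi-singular hyperbolicity.** The definition of Bonatti and da Luz is recalled in Section 4.

**Theorem B.** *A compact invariant set $\Lambda$ is multi-singular hyperbolic of index $i$ in the sense of Bonatti–da Luz if and only if its singularities are hyperbolic and:*

1. *$\Lambda^\circ$ is singular dominated;*
2. *every ergodic measure on $\Lambda$ not carried by a singularity has $i$ negative and $k$ positive Lyapunov exponents for $\Psi_t$;*
3. *every singularity $\sigma\in\Lambda$, of stable dimension $s$, satisfies*
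$$\lambda_s+\lambda_{i+1}<0<\lambda_{i+2}\quad\text{if }W^s(\sigma)\cap\Lambda\ne\{\sigma\},$$
$$\lambda_i<0<\lambda_{s+1}+\lambda_{i+1}\quad\text{if }W^u(\sigma)\cap\Lambda\ne\{\sigma\}.$$

Definition 1.2 of [CLYZ] has three requirements. The first is singular domination. The second is uniform contraction of $\mathcal N_1$ and expansion of $\mathcal N_2$ along long orbit segments whose endpoints avoid an isolating neighborhood of the singularities. The third is that every singularity be *Lorenz-like*:
$$0<|\lambda_{i+1}|<\min(-\lambda_i,\lambda_{i+2}).$$

**Corollary C.** *A compact invariant set satisfies the definition of* [CLYZ] *if and only if it satisfies that of Bonatti–da Luz and all its singularities are Lorenz-like. The last condition is automatic at a singularity whose stable and unstable manifolds both contain regular points of the set, but it cannot be omitted in general.*

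This contains Theorems D and E of [CLYZ].

**c– Higher regularity.** Theorem A concerns the $C^1$ topology. Remark 3.7 gives the equivalence of items 1 and 2 in every $C^r$ topology, when the singularities are hyperbolic and there is no recurrence to them. We do not settle the general $C^r$ case.

## 2. Preliminaries

**a– The extended linear Poincaré flow.** Let $\mathcal G$ be the projective tangent bundle, and put $\mathcal N(L)=T_xM/L$ for a line $L\subset T_xM$. The tangent flow induces a flow on $\mathcal G$ and a continuous linear flow on $\mathcal N$ [LGW]. The latter extends $\Psi_t$ through the lift $x\mapsto\mathbb RX(x)$.

We use the following standard facts [BDV, Appendix B].

- A dominated splitting of index $i$ is unique. The space $\mathcal N_1$ is determined by the cocycle along the forward orbit, and $\mathcal N_2$ by the cocycle along the backward orbit.
- Domination passes to closures and to finite unions.
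- Domination extends from a compact invariant subset of $\mathcal G$ to the maximal invariant set in a neighborhood.

The next lemma is in the spirit of the criteria of Sacker and Sell for exponential dichotomies [SS].

**Lemma 2.1.** *If every orbit in a compact invariant set $K\subset\mathcal G$ is dominated, then $K$ is dominated.*

*Proof.* Suppose not. By the third fact, a decreasing intersection of non-dominated compact invariant sets is non-dominated. Zorn's lemma gives a minimal such set $K_0\subset K$.

Suppose two non-empty open subsets of $K_0$ are met by no common orbit. The orbits avoiding the first and the orbits avoiding the second form two proper compact invariant subsets that cover $K_0$. Both are dominated, hence so is $K_0$, a contradiction.

Thus every non-empty open subset of $K_0$ has dense saturation. By Baire's theorem, $K_0$ is the closure of one orbit. It is then dominated, again a contradiction. ∎

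**b– Dynamics above a singularity.** Let $E(\lambda)$ be the sum of the generalized eigenspaces of $A$ with real part $\lambda$. The directions of a regular orbit in the stable manifold of $\sigma$ accumulate in a single $\mathbb PE(\lambda_j)$. For $\lambda<0$, this orbit lies in the strong stable manifold associated with the exponents $\le\lambda$ exactly when $\lambda_j\le\lambda$.

For an ergodic measure on $\mathbb PE(\lambda_j)$, the Lyapunov exponents on $\mathcal N$ are $\lambda_1,\dots,\lambda_d$ with one copy of $\lambda_j$ deleted. The $i$-th and $(i+1)$-th of them are
$$(\ell_j^-,\ell_j^+)=\begin{cases}(\lambda_{i+1},\lambda_{i+2})&\text{if }j\le i,\\ (\lambda_i,\lambda_{i+2})&\text{if }j=i+1,\\ (\lambda_i,\lambda_{i+1})&\text{if }j\ge i+2.\end{cases}$$
Consequently,
$$\text{if a dominated compact invariant set meets }\mathbb PE(\lambda_j),\text{ then }\ell_j^-<\ell_j^+. \tag{1}$$

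If $\lambda_i<\lambda_{i+1}$, write $T_\sigma M=E^-\oplus F$ for the spectral splitting with $\dim E^-=i$. Then $\mathbb PF$ is dominated, by $\mathcal N(L)=E^-\oplus F/L$. The symmetric statement holds if $\lambda_{i+1}<\lambda_{i+2}$.

When both gaps are present, write $T_\sigma M=E^-\oplus E^c\oplus E^+$, with dimensions $i,1,k$. A *skipping line* is a line $\mathbb R(v+w)$ with $v\in E^-\setminus\{0\}$ and $w\in E^+\setminus\{0\}$.

For a skipping line $L$, put $L_t=e^{tA}L$ and $N^\pm=(E^\pm+L)/L$. The spaces $N^-$ and $N^+$ have dimensions $i$ and $k$, and both contain the nonzero class of $v$. Let
$$P_m:\mathcal N(L_{-m})\to\mathcal N(L),\qquad Q_m:\mathcal N(L)\to\mathcal N(L_m)$$
be the time-$m$ maps. We identify normal spaces isometrically with $\mathbb R^{d-1}$ and write $P^\wedge=\bigwedge^kP$.

**Lemma 2.2.** *Along a subsequence, $P_m^\wedge/\|P_m^\wedge\|$ and $Q_m^\wedge/\|Q_m^\wedge\|$ converge to rank one operators $\xi\mapsto a^*(\xi)a$ and $\xi\mapsto b^*(\xi)b$. Here $a$ spans $\bigwedge^kN^+$, and $b^*$ is the exterior product with a generator of $\bigwedge^iN^-$. In particular, the orbit of $L$ is not dominated.*

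*Proof.* Let $C_m$ be the orthogonal complement of $e^{-mA}v$ in $E^-\oplus E^c$. The line $L_{-m}$ is asymptotic to $\mathbb Re^{-mA}v$, so the projections $E^+\oplus C_m\to\mathcal N(L_{-m})$ are uniformly bi-Lipschitz.

Fix $\lambda_{i+1}<\nu<\nu'<\lambda_{i+2}$. The map $P_m$ sends $E^+$ onto $N^+$ with conorm at least $ce^{\nu'm}$, and its norm on $C_m$ is at most $Ce^{\nu m}$. Take a singular basis of $P_m|_{E^+}$ and complete it by an orthonormal basis of $C_m$. Among the exterior products of $k$ basis vectors, the one spanning $\bigwedge^kE^+$ has an exponentially larger image than all the others. This proves the first limit.

Reversing time gives the analogous statement for $\bigwedge^iQ_m^{-1}$ and $N^-$. Up to a scalar, $Q_m^\wedge$ is the transpose of $\bigwedge^iQ_m^{-1}$ for the exterior pairing. This proves the second limit.

If the orbit of $L$ were dominated, these limits would force $\mathcal N_2(L)=N^+$ and $\mathcal N_1(L)=N^-$. But these spaces intersect non-trivially. ∎

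The following argument is taken from the proof of [CLYZ, Theorem 3.5].

**Lemma 2.3.** *Let $T_\sigma M=E\oplus E'$ be a spectral splitting, where $E$ is a strong stable space whose invariant manifold meets $\Lambda$ only at $\sigma$. If regular points $x_n\in\Lambda$ tend to $\sigma$, then every limit of $\mathbb RX(x_n)$ lies in $E'$.*

*Proof.* Otherwise, after moving $x_n$ backward for a bounded time, $X(x_n)$ lies in a cone around $E$ that is backward invariant in a small ball $V$. In this cone the speed grows backward at a rate $\mu>0$, where $-\mu$ separates the exponents of $E$ and $E'$.

The backward orbit therefore reaches $\partial V$ at a first point $e_n$. Integrating the speed gives $d(\varphi_te_n,x_n)\le Ce^{-\mu t}$ until the orbit reaches $x_n$. A limit of the $e_n$ lies in $\Lambda\cap\partial V$ and in the strong stable manifold, a contradiction. ∎

**c– Perturbation lemmas.** We write $O(x)$ for the orbit of $x$. An orbit is *non-recurrent* if it is disjoint from its $\alpha$- and $\omega$-limit sets.

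*Gluing.* Let $x$ be regular and non-periodic, and let $x_n\to x$. There are fields $Y_n\to X$, equal to $X$ outside any prescribed neighborhood of $\varphi_{[-2,-1]}(x)$, whose flows join $\varphi_{-3}(x)$ to $x_n$ by arcs converging to $\varphi_{[-3,0]}(x)$. This elementary flow box construction also works in the $C^r$ topology.

**Lemma 2.4** (Franks' lemma, see [BGV, Appendix A]). *Given $X$ and $\varepsilon>0$, there is $\eta>0$ with the following property. Let $\gamma$ be a periodic or non-recurrent orbit of a field $Y$ that is $\varepsilon$-close to $X$. Let $x_1,x_2,x_3\in\gamma$ have embedded, pairwise disjoint time-one arcs, and let $R_1,R_2,R_3$ be linear maps $\eta$-close to the identity. Then some $\varepsilon$-perturbation of $Y$ keeps $\gamma$ as an orbit, replaces $\Psi_1(x_j)$ by $\Psi_1(x_j)R_j$, and leaves $\Psi$ unchanged along the rest of $\gamma$.*

The construction is local, so it applies to non-recurrent orbits as it does to periodic ones. One adds a field that vanishes on the arc, has a prescribed small normal derivative, and is cut off in a very thin neighborhood. The cut-off costs only a universal factor in the $C^1$ norm, however slow the orbit is.

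Given $T,\rho>1$ and a set $\mathcal V$ of vector fields, say that $Z$ *connects at* $(x,r)$ if the following holds. Let $p,q$ lie outside the tube $\varphi^Z_{[0,T]}(B(x,r))$, and suppose that the forward orbit of $p$ and the backward orbit of $q$ meet $B(x,r/\rho)$. Then some $Y\in\mathcal V$, equal to $Z$ outside the tube, has $q$ on the forward orbit of $p$. Put
$$\operatorname{sep}_T(x)=\inf_{0\le s<t\le T}\frac{d(\varphi_sx,\varphi_tx)}{t-s}.$$

**Theorem 2.5** (Connecting lemma [H, WX, W]). *Let $\mathcal V$ be a $C^1$ neighborhood of $X$.*

- **(a)** *For every regular non-periodic $x$, there are $T,\rho,r_0$ and a neighborhood $\mathcal V_1$ of $X$ such that every $Z\in\mathcal V_1$ connects at $(x,r)$ for $0<r\le r_0$.*
- **(b)** *There are $T,\rho$ and $\kappa>0$ such that $X$ connects at $(x,r)$ for every regular non-periodic $x$ and $0<r\le\kappa\operatorname{sep}_T(x)$.*

Item (a) is Wen's uniform version. Item (b) is the special case of the statement in [CLYZ, Theorem 2.3] where the tube is much thinner than the distance between its successive turns. We need only this case.

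The connections can be kept inside any open set $U$ containing the given orbit segments and the closed tubes. To do so, apply the theorem to $fX$, where $f\ge0$ is supported in $U$ and equals $1$ near these sets. The perturbed field has the form $fY$, with $Y$ close to $X$. The new segment lies in $\{f>0\}$, where $Y$ and $fY$ have the same oriented orbits. We always use the theorem in this way.

## 3. Singular domination

In Sections 3.1–3.3 we fix open sets $\mathcal U$ and $U$ such that

> **(D)** for every $Y\in\mathcal U$, each regular orbit of $Y$ contained in $U$ is dominated.

The letter $X$ denotes an arbitrary field in $\mathcal U$, so we may replace it by a small perturbation. The point $\sigma\in U$ is a singularity with $\lambda_i<\lambda_{i+1}<\lambda_{i+2}$.

### 3.1. From skipping lines to a non-dominated orbit

**Definition 3.1.** The field $X$ *can skip at* $\sigma$ if, for every $\varepsilon>0$, there are fields $Y_n$ and regular points $p_n\to\sigma$ such that:

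- the $Y_n$ are $\varepsilon$-close to $X$ and equal to $X$ on a fixed neighborhood of $\sigma$;
- $\mathbb RX(p_n)$ converges to a skipping line;
- the $Y_n$-orbit of $p_n$ lies in $U$ and is periodic or non-recurrent.

**Proposition 3.2.** *Under* (D), *no field in $\mathcal U$ can skip.*

The idea that a small angle lets one destroy a splitting goes back to Mañé [M]. We use a sign argument, which needs no information on the orbit away from $\sigma$.

*Proof.* Choose $\varepsilon$ so that $\mathcal U$ contains the closed $2\varepsilon$-ball around $X$. Take $Y_n,p_n$ and the limit line $L$ from Definition 3.1, and $a,a^*,b,b^*$ from Lemma 2.2. Let $\mathcal B$ be the closed $\eta$-ball around the identity, with $\eta<1$ given by Lemma 2.4. We make two observations.

First, up to a nonzero constant, $b^*(S^\wedge a)$ is the determinant of the map $N^+\to\mathcal N(L)/N^-$ induced by $S$. This map is singular for $S=\mathrm{Id}$, and every nearby linear map is induced by some $S\in\mathcal B$. Hence there is a path $(S_\theta)_{\theta\in[-1,1]}$ in $\mathcal B$ such that
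$$b^*(S_{-1}^\wedge a)<0<b^*(S_1^\wedge a). \tag{2}$$

Second, $\bigwedge^k\mathbb R^{d-1}$ is an irreducible polynomial representation of the linear group. So the vectors $R^\wedge b$, for $R\in\mathcal B$, span it, and the forms $a^*\circ R^\wedge$ span its dual. By compactness there is $c>0$ such that, for every operator $G$ of norm one, some $R,R'\in\mathcal B$ satisfy
$$|a^*(R^\wedge G\,R'^\wedge b)|\ge c. \tag{3}$$

Take $m$ large in the subsequence of Lemma 2.2, and then $n$ large. Let $\gamma$ be the $Y_n$-orbit of $p_n$, with $p_n$ at time $0$. If $\gamma$ is periodic, its period exceeds $2m+2$, because $L$ is neither fixed nor periodic.

Let $P,Q$ be the linear Poincaré maps of $\gamma$ over $[-m,0]$ and $[0,m]$. They are close to $P_m,Q_m$. Define an operator $G$ of norm one as follows.

- If $\gamma$ is periodic, $G$ is the normalized $k$-th exterior power of the linear Poincaré map over the rest of the period.
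- If $\gamma$ is non-recurrent, use its dominated splitting. Set $G\xi=e^*(\xi)e$, where $e$ spans $\bigwedge^k\mathcal N_2$ at time $-m$, and $e^*$ is the exterior product with a generator of $\bigwedge^i\mathcal N_1$ at time $m$.

Choose $R,R'$ satisfying (3), and set $W_\theta=R'QS_\theta PR$. By Lemma 2.4, for each $\theta$ we can insert $R,S_\theta,R'$ at times $-m,0,m$ using a field in $\mathcal U$. By (D), each resulting cocycle along $\gamma$ is dominated.

Up to a positive factor, $GW_\theta^\wedge$ is arbitrarily close, uniformly in $G,R,R',\theta$, to an operator of bounded norm and rank at most one whose trace is
$$b^*(S_\theta^\wedge a)\;a^*(R^\wedge G\,R'^\wedge b).$$
By (2) and (3), the trace of $GW_\theta^\wedge$ has opposite signs at $\theta=-1$ and $\theta=1$. So does its eigenvalue of largest modulus.

If $\gamma$ is periodic, domination makes this eigenvalue simple, real and nonzero for every $\theta$. It depends continuously on $\theta$, a contradiction.

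If $\gamma$ is non-recurrent, the trace $e^*(W_\theta^\wedge e)$ vanishes for some $\theta$. Then $W_\theta\mathcal N_2$ meets $\mathcal N_1$ non-trivially. The remote past and future of the cocycle are unchanged, and they determine its two bundles. So the perturbed orbit is not dominated, a contradiction. ∎

### 3.2. Passing near the singularity

Assume that $\lambda_i<0$, and let $y\in W^{ss}(\sigma)\setminus\{\sigma\}$. Work in a chart centered at $\sigma$, and fix $0<\mu'<\mu$ with
$$\lambda_i<-\mu<-\mu'<\lambda_{i+1}.$$
Take a small closed ball $V\subset U$ around $\sigma$ that does not contain $O(y)$. Extend $X|_V$ to $\mathbb R^d$ so that $\|DX-A\|\le\delta$, with $\delta$ small. The strong stable manifold theorem [HPS] and the usual cone estimates give a constant $C$ with the following properties.

- **(L1)** There is an invariant foliation by $C^1$ graphs $W^{ss}(x)$ over $E^-$, depending continuously on $x$ in the local $C^1$ topology. The leaf of $\sigma$ is tangent to $E^-$. For $x'\in W^{ss}(x)$ and $t\ge0$, we have $|\varphi_tx'-\varphi_tx|\le Ce^{-\mu t}|x'-x|$.
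- **(L2)** If $\dot u=(A+B(t))u$ and $\|B\|\le\delta$, then for $0\le t\le s$,
$$|u(t)|\le C\big(e^{-\mu t}|u(0)|+e^{\mu'(s-t)}|u(s)|\big).$$
- **(L3)** If $\lambda_{i+1}<0$, the speed decays at a uniform exponential rate as long as the velocity lies in the cone $|v^+|\le|v^-+v^c|$.

In (L2), the first term applies when $u(t)$ lies in the backward invariant cone around $E^-$, and the second applies otherwise.

Let $V'$ be the concentric ball of half the radius. Move $y$ forward until its forward orbit lies in $V'$ and $2C|y|$ is less than the radius of $V'$. Let $\Gamma$ be the closure of this forward orbit.

**Lemma 3.3.** *Let $x_n(t)$ be regular orbits such that $x_n(0)\to\sigma$ and $\mathbb RX(x_n(0))$ converges to a line not contained in $E^-\oplus E^c$. Let $t_n\in(0,\infty]$ be the first time at which $x_n$ reaches $\partial V'$. After passing to a subsequence, there are orbits $x_n'(t)$ and finite times $\tau_n$, with $t_n-\tau_n\to\infty$, such that:*

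1. *$x_n'(0)\to y$, and $|x_n'(t)-x_n(t)|\le2C|y|e^{-\mu t}$ for $0\le t\le t_n$;*
2. *the arcs $x_n'([0,\tau_n])$ converge to $\Gamma$, and $p_n=x_n'(\tau_n)$ tends to $\sigma$;*
3. *$\mathbb RX(p_n)$ converges to a skipping line.*

*Proof.* Choose $x_n'(0)\in W^{ss}(x_n(0))$ converging to $y$. Item 1 follows from (L1). In particular $x_n'$ stays in $V$ up to time $t_n$, so it is an orbit segment of the original field.

Put $\Delta_n=x_n'-x_n$. Let $\tau_n$ be the first time at which $|\Delta_n|=|X(x_n)|$, or $t_n$ if there is no earlier such time. On compact time intervals, $x_n\to\sigma$ and $\Delta_n(t)\to\varphi_t(y)\ne0$. Thus $\tau_n\to\infty$.

Before time $\tau_n$, the speed of $x_n$ is at most $2C|y|e^{-\mu t}$. Integrating from a large fixed time shows that
$$\sup_{0\le t<\tau_n}|x_n(t)|\longrightarrow0.$$
Hence $DX(x_n(t))\to A$ uniformly on these intervals.

The set $\mathbb PE^+$ is an attractor of the projective flow of $A$, and its basin is the complement of $\mathbb P(E^-\oplus E^c)$. So the direction of $X(x_n(t))$ is arbitrarily close to $\mathbb PE^+$ when $n$ and $t<\tau_n$ are large. The speed then decays more slowly than $e^{-\mu't}$, which forces $\tau_n<\infty$. Since $x_n(\tau_n)\to\sigma$, we obtain $t_n-\tau_n\to\infty$ and item 2.

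At time $\tau_n$, after extraction, $X(x_n)/|\Delta_n|$ converges to a unit vector $w\in E^+$. By (L1), $\Delta_n/|\Delta_n|$ converges to a unit vector $v\in E^-$. Therefore
$$X(p_n)/|\Delta_n(\tau_n)|\longrightarrow Av+w.$$
As $Av\in E^-\setminus\{0\}$, this proves item 3. ∎

### 3.3. Completing the passage

We must extend the segments $x_n'$ to complete orbits in $U$. When there is at most one neutral direction, the next lemma provides a place where a recurrent orbit can be made to start.

**Lemma 3.4.** *If $\lambda_i<0<\lambda_{i+2}$ and $y\in\alpha(y)$, then $\alpha(y)$ contains a regular point $w$ such that $\alpha(w)$ consists of singularities.*

*Proof.* For small $V$, the maximal invariant set in $V$ is $\{\sigma\}$ if $\lambda_{i+1}\ne0$, and it lies in a center curve if $\lambda_{i+1}=0$. Limit sets are internally chain recurrent, so any limit set contained in $V$ consists of singularities.

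The set $\alpha(y)$ contains $\sigma$ and points outside $V$. Hence the remote past of $y$ contains segments in $V$ that start arbitrarily close to $\sigma$ and end on $\partial V$. A Hausdorff limit $K\subset\alpha(y)$ of such segments is a continuum joining $\sigma$ to $\partial V$. Every point of $K$ has its backward orbit in $V$. It suffices to find a regular point in $K$.

If there is none, then $\lambda_{i+1}=0$ and $K$ is an arc of singularities in the center curve. Take a small ball $D$ centered at an interior point of this arc. For $x\in D$, let $\bar x\in K$ have the same $E^c$ coordinate as $x$. Then $X(x)=(A+B)(x-\bar x)$ with $\|B\|\le\delta$, so
$$|X^c|\le|X^-|+|X^+|\quad\text{on }D.$$
In adapted norms, the variational equation now gives, along orbits in $D$,
$$\frac d{dt}\big(|X^+|-|X^-|\big)\ge c|X|$$
for some $c>0$. The length of an orbit segment in $D$ is thus bounded by a constant times its maximal speed.

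Our segments travel from near the center of $D$ to its boundary. Their speed tends uniformly to zero, because they converge to $K$. This is a contradiction. ∎

**Proposition 3.5.** *Assume* (D). *Suppose that $\lambda_i<0$ and that some $y\in W^{ss}(\sigma)\setminus\{\sigma\}$ satisfies $\overline{O(y)}\subset U$. Then $\lambda_{i+2}>0$, and no $z\in W^{uu}(\sigma)\setminus\{\sigma\}$ satisfies $\overline{O(z)}\subset U$.*

*Proof.* If the conclusion fails, one of the three cases below occurs. In each case we find a field in $\mathcal U$ that can skip, contradicting Proposition 3.2.

**Case 1: $\lambda_{i+2}>0$ and such a point $z$ exists.** Call the pair $(y,z)$ *tame* if either $O(y)=O(z)$, or
$$y\notin\alpha(y)\cup\overline{O(z)}\quad\text{and}\quad z\notin\omega(z)\cup\overline{O(y)}.$$
We first make the pair tame by small perturbations away from $\sigma$. Before each use of Theorem 2.5(a), we move $y$ and $z$ toward $\sigma$ so that the future of $y$ and the past of $z$ avoid the tube.

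If the two orbit closures share a regular non-periodic point, we connect $z$ to $y$ there. Then $O(y)=O(z)$, and we stop.

Otherwise, if $y\in\alpha(y)$, take $w$ from Lemma 3.4. Choose a tube at $w$ disjoint from $\overline{O(z)}$, and a point far in the past of $w$ whose backward orbit avoids the tube. Connect this point to $y$. The new set $\alpha(y)$ consists of singularities, and $O(z)$ is unchanged.

If the closures now share a regular non-periodic point, we conclude as before. If not, and if $z\in\omega(z)$, we treat $z$ symmetrically without changing $O(y)$. After this, either the closures share such a point and we connect there, or the pair is already tame. Both orbit closures remain in $U$ throughout.

Now choose $V$ for the resulting field, and let $z$ be the first point at which its orbit reaches $\partial V'$. If $O(y)=O(z)$, move $y$ so that $\varphi_3(z)$ precedes $\varphi_{-3}(y)$. Apply Lemma 3.3 to $x_n(t)=\varphi_{t-n}(z)$. The arcs $x_n'([0,n])$ converge to the union of $\Gamma$ and the past of $z$, and their endpoints tend to $y$ and $z$.

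Glue these arcs to the past of $\varphi_{-3}(y)$ and to the future of $\varphi_3(z)$. By tameness, sufficiently thin gluing boxes meet no other part of the orbit being built. This orbit is periodic if $O(y)=O(z)$, and non-recurrent otherwise. So the field can skip.

**Case 2: $\lambda_{i+2}\le0$ and $\sigma\notin\alpha(y)$.** In particular, $y\notin\alpha(y)$.

We may assume that $\lambda_{i+2}<0$. Indeed, suppose $\lambda_{i+2}=0$. Write the local manifold $W^{ss}(\sigma)$ as the graph of $g:E^-\to E^c\oplus E^+$, and let $\pi_0$ be the spectral projection onto $E(0)$. Add to $X$ the field
$$-\varepsilon\,\chi(x/r)\,\pi_0\big(x-g(x^-)\big),$$
where $\chi$ is a bump function equal to $1$ near $0$. Its $C^1$ norm is $O(\varepsilon)$, uniformly for small $r$, and it vanishes on $O(y)$ when $r$ is small. It replaces the zero exponents by $-\varepsilon$.

Choose an orbit $x(t)$ in the stable manifold of $\sigma$, outside the strong stable manifold tangent to $E^-\oplus E^c$. Apply Lemma 3.3 to $x_n(t)=x(t+n)$. The half-orbits $x_n'([0,\infty))$ tend to $\sigma$, and their closures converge to $\Gamma$. Gluing them to the past of $\varphi_{-3}(y)$ gives non-recurrent orbits in $U$. So the field can skip.

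**Case 3: $\lambda_{i+2}\le0$ and $\sigma\in\alpha(y)$.** Choose points in the past of $y$ that tend to $\sigma$. Follow each forward until its velocity is outside the open cone $|v^+|<|v^-+v^c|$. Since $\lambda_{i+1}<0$, (L3) shows that the distance travelled meanwhile tends to zero. These orbits must leave $V'$ before reaching $y$, so the velocity does leave the cone.

Restarting at that moment, we obtain segments $x_n([0,t_n])$ in the past of $y$, with $t_n<\infty$, to which Lemma 3.3 applies after extraction. We may assume that $x_n(t_n)\to\xi\in\partial V'$. The point $\xi$ may be singular or periodic, so Theorem 2.5(a) need not apply there. The following estimate lets us use (b) instead.

*Claim. For every fixed $T$, $\;e^{\mu t_n}\operatorname{sep}_T(x_n(t_n-T))\to\infty$.*

Otherwise, along a subsequence, there are a constant $C_1$ and times $s=s_n$, $h=h_n>0$ with $t_n-T\le s<s+h\le t_n$, such that $u(t)=x_n(t+h)-x_n(t)$ satisfies
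$$|u(s)|\le C_1he^{-\mu t_n}.$$
We also have $|u(0)|\le h\,o(1)$. Since $u$ solves an equation as in (L2), and $\mu'<\mu$,
$$|u(t)|\le h\,o(1)\,e^{-\mu't}\qquad(0\le t\le s).$$
Sum this over $t=s-h,s-2h,\dots$, down to a time $t_0\in[0,h)$. As $h\le T$,
$$|x_n(s)-x_n(t_0)|\le o(1)\,\frac h{1-e^{-\mu'h}}=o(1).$$
Thus $x_n(s)\to\sigma$. This contradicts $x_n(t_n)\in\partial V'$ and $t_n-s\le T$, and the claim is proved.

Fix $\varepsilon>0$. Apply Theorem 2.5(a) at $y$, for perturbations of size $\varepsilon$, to obtain a neighborhood $\mathcal V_1$. Then apply (b) with this neighborhood to obtain $T,\rho,\kappa$. In both applications we use the same cut-off $f$, equal to $1$ near $V\cup\overline{O(y)}$.

The backward orbit of $\xi$ lies in $V'$. It does not meet $\Gamma$, since otherwise all of $O(y)$ would lie in $V'$. Hence the compact set $\varphi_{[-T,0]}(\xi)$ is disjoint from $\Gamma$.

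Put $\xi_n=x_n(t_n-T)$. By Lemma 3.3, there are radii $r_n=O(e^{-\mu t_n})$ such that $x_n'(t_n-T)\in B(\xi_n,r_n/\rho)$. By the claim, $r_n\le\kappa\operatorname{sep}_T(\xi_n)$ for large $n$. The corresponding tubes converge to $\varphi_{[-T,0]}(\xi)$, so they avoid a fixed neighborhood of $\Gamma$.

The forward orbit of $\varphi_1(p_n)$ meets $B(\xi_n,r_n/\rho)$, and the backward orbit of $y$ contains $\xi_n$. Item (b) gives $Z_n\in\mathcal V_1$ for which the forward orbit of $\varphi_1(p_n)$ reaches $y$. The arc $x_n'([0,\tau_n])$ is untouched, so the backward $Z_n$-orbit of $p_n$ contains $x_n'(0)$, which tends to $y$.

Finally, apply (a) to $Z_n$ in a small fixed tube at $y$, to connect $\varphi_1(p_n)$ to $p_n$. The field is unchanged near $\sigma$, so this produces a periodic orbit in $U$ through $p_n$. Thus $X$ can skip. ∎

### 3.4. Necessity of singular domination: proof of Theorem A

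**$1\Rightarrow2$.** By [CLYZ, Theorem 3.5], a singular dominated compact set has a neighborhood in which the maximal invariant sets of all nearby fields are singular dominated, with uniform constants. Apply this to $\Lambda^\circ$.

Only finitely many points of $\Lambda$ lie outside the interior of this neighborhood, and they are hyperbolic singularities. Shrink the neighborhood away from them, and add a small disjoint ball around each one. For nearby fields, these balls contain no complete regular orbit. This gives item 2.

**$2\Rightarrow3$** is immediate.

**$3\Rightarrow1$.** Property (D) holds. We first produce the spectral gaps.

**Lemma 3.6.** *Let $\sigma\in\Lambda^\circ$ be a singularity with $\lambda_{i+1}\le0$ that does not satisfy* (uu). *Then $\lambda_i<\lambda_{i+1}$.*

*Proof.* By (1) and (D), it is enough to find a regular orbit in $U$, for a field in $\mathcal U$, whose directions accumulate on $\mathbb PE(\lambda_j)$ with $j\ge i+2$. The perturbation may change the exponents, provided that it preserves the equalities and inequalities between them.

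If $\lambda_{i+2}>0$, the failure of (uu) gives such an orbit in $W^{uu}(\sigma)\cap\Lambda$. Assume now that $\lambda_{i+2}\le0$.

Suppose that $\sigma$ is hyperbolic. A regular orbit in $W^u(\sigma)\cap\Lambda$ will do, if there is one. Otherwise, since $\sigma$ is not isolated in $\Lambda$, there is a regular point $x\in W^s_{\rm loc}(\sigma)\cap\Lambda$. As $W^u(\sigma)\cap\Lambda=\{\sigma\}$, we have $\sigma\notin\alpha(x)$, hence $x\notin\alpha(x)$. Glue the past of $x$ to a nearby point of $W^s_{\rm loc}(\sigma)$ lying in no proper strong stable manifold. The new orbit converges to $\sigma$ along the weakest stable exponent, whose index is at least $i+2$.

Suppose that $\sigma$ is not hyperbolic. A $C^1$-small perturbation makes $X$ linear in a small ball. There is an invariant line or plane $\Pi\subset E(0)$ on which $e^{tA}$ is isometric for a suitable Euclidean norm. Add the field $\varepsilon\chi(|x|)\pi_0x$, where $\chi\ge0$ is supported inside the ball and equals $1$ near $0$. The zero exponents become $\varepsilon$, and the others are unchanged. An orbit in $\Pi$ starting near $\sigma$ stays in the ball and converges to $\sigma$ in the past, with exponent $\varepsilon$. This is the required orbit. ∎

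Suppose that a singularity $\sigma\in\Lambda^\circ$ satisfies neither (ss) nor (uu). Reversing time exchanges the two conditions and replaces $i$ by $k$, so we may assume $\lambda_{i+1}\le0$.

Lemma 3.6 gives $\lambda_i<\lambda_{i+1}\le0$. Since (ss) fails, there is a regular point $y\in W^{ss}(\sigma)\cap\Lambda$. Its orbit is dominated, and its directions accumulate on some $\mathbb PE(\lambda_j)$ with $j\le i$. By (1), $\lambda_{i+1}<\lambda_{i+2}$. Proposition 3.5 now implies (uu), a contradiction.

It remains to show that the regular part of $\Lambda$ is dominated. Let $K\subset\mathcal G$ be the closure of its lift. The orbits of $K$ above regular points are dominated by (D). Above a singularity satisfying (ss), Lemma 2.3 places $K$ inside the dominated set $\mathbb PF$. The case (uu) is symmetric. Thus every orbit of $K$ is dominated, and Lemma 2.1 completes the proof. ∎

**Remark 3.7.** Let $X$ be $C^r$, with $1\le r\le\infty$. Suppose that the singularities of $\Lambda$ are hyperbolic, and that every half-orbit of $\Lambda$ accumulating on a singularity converges to it. Then items 1 and 2 of Theorem A remain equivalent when $\mathcal U$ is only a $C^r$ neighborhood.

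Indeed, the pair in Case 1 is automatically tame. When $\lambda_{i+2}<0$, we have $y\notin\alpha(y)$, which is all that the construction of Case 2 then needs. These constructions and Lemma 3.6 use only gluing, so they produce fields converging to $X$ in $C^r$. Uniform domination passes to the limit, and Lemma 2.2 gives the contradiction in place of Proposition 3.2.

## 4. Multi-singular hyperbolicity

### 4.1. The definition of Bonatti and da Luz

We use the formulation in [CLYZ, Section 5]. Assume that the singularities of $\Lambda$ are hyperbolic.

At a singularity $\sigma$, discard the largest strong stable space and the largest strong unstable space whose invariant manifolds meet $\Lambda$ only at $\sigma$. The remaining exponents have indices in an interval $I_\sigma=[j_-,j_+]$, and their spaces span the *center space* $E_{\sigma,\Lambda}$. Let $B\subset\mathcal G$ be the union of the sets $\mathbb PE_{\sigma,\Lambda}$ and the closure of the lift of the regular part of $\Lambda$. By Lemma 2.3, the part of $B$ above $\sigma$ is exactly $\mathbb PE_{\sigma,\Lambda}$.

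Each singularity has a continuous positive *renormalization cocycle* $h_\sigma^t$. It is comparable to $\|D\varphi_t|_L\|$ on orbit segments with both endpoints near $\sigma$. It is bounded away from $0$ and $\infty$ on segments with both endpoints outside any given small neighborhood of $\sigma$.

The set $\Lambda$ is multi-singular hyperbolic if $B$ is dominated and there are numbers $\epsilon_1(\sigma),\epsilon_2(\sigma)\in\{0,1\}$ such that, over $B$,

- $\prod_\sigma(h_\sigma^t)^{\epsilon_1(\sigma)}\,\Psi_t|_{\mathcal N_1}$ is uniformly contracting;
- $\prod_\sigma(h_\sigma^t)^{\epsilon_2(\sigma)}\,\Psi_t|_{\mathcal N_2}$ is uniformly expanding.

### 4.2. A criterion by exponents: proof of Theorem B

Say that $\sigma$ is *entered* if $W^s(\sigma)\cap\Lambda\ne\{\sigma\}$, and *left* if $W^u(\sigma)\cap\Lambda\ne\{\sigma\}$. Let $s$ be its stable dimension. We have $j_-\le s$ if $\sigma$ is entered, and $j_-=s+1$ otherwise. Likewise, $j_+\ge s+1$ if $\sigma$ is left, and $j_+=s$ otherwise.

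Thus $I_\sigma$ is non-empty exactly when $\sigma\in\Lambda^\circ$. Moreover,
$$\text{(ss)}\iff\lambda_i<\lambda_{i+1}\text{ and }j_-\ge i+1,$$
$$\text{(uu)}\iff\lambda_{i+1}<\lambda_{i+2}\text{ and }j_+\le i+1.$$

**Lemma 4.1.** *The set $B$ is dominated if and only if $\Lambda^\circ$ is singular dominated.*

*Proof.* If $\Lambda^\circ$ is singular dominated, then $B$ is a finite union of dominated sets, by Section 2.b.

Conversely, suppose that $B$ is dominated, and let $\sigma\in\Lambda^\circ$. By symmetry we may assume $s\ge i+1$. If $j_+\le i+1$, then $s=i+1$ and (uu) holds. Otherwise (1), applied to $j_+$, gives $\lambda_i<\lambda_{i+1}$.

If we also had $j_-\le i$, then (1) would give $\lambda_{i+1}<\lambda_{i+2}$. The set $B$ would then contain a skipping line, contrary to Lemma 2.2. So $j_-\ge i+1$, and (ss) holds. ∎

Assume now that $B$ is dominated. A continuous linear cocycle over a compact set is uniformly contracting if and only if its top Lyapunov exponent is negative for every ergodic measure [Sch].

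For an ergodic measure that is not above $\sigma$, the exponent of $h_\sigma$ is zero. Indeed, a typical orbit returns at arbitrarily large times to the complement of a fixed neighborhood of $\sigma$, and $h_\sigma$ is bounded above and below between such returns. So the conditions imposed by the measures above regular points are exactly item 2 of Theorem B.

An ergodic measure above $\sigma$ is carried by one $\mathbb PE(\lambda_j)$ with $j\in I_\sigma$, and each of these sets carries such a measure. Its exponent for $h_\sigma$ is $\lambda_j$. It remains to show that item 3 is equivalent to the existence of $\epsilon_1,\epsilon_2\in\{0,1\}$ such that
$$\ell_j^-+\epsilon_1\lambda_j<0<\ell_j^++\epsilon_2\lambda_j\qquad\text{for all }j\in I_\sigma. \tag{4}$$

Suppose that (4) holds and that $\sigma$ is entered. Take $j=s$. Since $\lambda_s<0$, we get $\lambda_{i+2}\ge\ell_s^+>0$, so $s\le i+1$. We also get $\ell_s^-+\lambda_s<0$. For $s\le i$ this is the inequality $\lambda_{i+1}+\lambda_s<0$, which is automatic for $s=i+1$. The case where $\sigma$ is left is symmetric. This proves item 3.

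Conversely, assume item 3. There is nothing to check when $I_\sigma$ is empty.

- If $\sigma$ is entered but not left, every $j\in I_\sigma$ satisfies $j\le s\le i+1$. Hence $\ell_j^+=\lambda_{i+2}>0$ and $\ell_j^-+\lambda_j\le\lambda_{i+1}+\lambda_s<0$. Take $(\epsilon_1,\epsilon_2)=(1,0)$.
- If $\sigma$ is left but not entered, take $(0,1)$, by symmetry.
- If $\sigma$ is both entered and left, then $s\in\{i,i+1\}$. By symmetry, assume $s=i+1$. Condition (uu) fails, so (ss) holds and $j_-\ge i+1$. Hence $\ell_j^-=\lambda_i<0$ and $\ell_j^++\lambda_j\ge\lambda_{i+1}+\lambda_{i+2}>0$. Take $(0,1)$.

This proves (4), and Theorem B follows. ∎

### 4.3. Comparison of the definitions: proof of Corollary C

The definition of [CLYZ] includes item 1 of Theorem B. It implies item 2 by Poincaré recurrence [CLYZ, Proposition 4.2], and the Lorenz-like inequalities imply item 3. Hence it implies the definition of Bonatti–da Luz.

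Conversely, suppose that $\Lambda$ satisfies the latter definition and has Lorenz-like singularities. An isolated Lorenz-like singularity satisfies (ss), so all of $\Lambda$ is singular dominated. The cocycles $h_\sigma$ are bounded above and below on segments whose endpoints avoid small isolating neighborhoods of the singularities. This gives the required contraction and expansion on those segments.

If a singularity is both entered and left, the last case of Section 4.2 gives, up to time reversal, $\lambda_i<\lambda_{i+1}<0$ and $\lambda_{i+1}+\lambda_{i+2}>0$. Such a singularity is therefore Lorenz-like.

Finally, take $d=3$ and $i=1$. Let $\sigma_1$ be a saddle-focus with two-dimensional unstable manifold, and let $\sigma_2$ be a saddle-focus with two-dimensional stable manifold. Let $\Lambda$ be the closure of an orbit along which these two manifolds meet transversally. This orbit is dominated, with
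$$\mathcal N_1=TW^s(\sigma_2)/\mathbb RX,\qquad\mathcal N_2=TW^u(\sigma_1)/\mathbb RX.$$
Condition (ss) holds at $\sigma_1$, and (uu) holds at $\sigma_2$. Item 2 of Theorem B is vacuous. Item 3 reads $\lambda_1<0<2\lambda_2$ at $\sigma_1$ and $2\lambda_2<0<\lambda_3$ at $\sigma_2$, and both hold. Thus $\Lambda$ satisfies the definition of Bonatti–da Luz, although neither singularity is Lorenz-like. ∎
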